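\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathrel{\mathcal R}}
\newcommand{\Lr}{\mathrel{\mathcal L}}
\newcommand{\Hr}{\mathrel{\mathcal H}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\begin{document}

\title{The structure of homogeneous semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A semigroup is homogeneous if each isomorphism between two of its finitely generated subsemigroups is the restriction of an automorphism. We prove that every homogeneous semigroup is a semilattice of homogeneous semigroups, each of which is either idempotent-free or a retract nil-extension of a completely simple semigroup. Every element of finite order has index at most $6$, and this bound is sharp. A periodic homogeneous semigroup, and any semigroup with quantifier elimination, has a completely regular quotient whose idempotent classes are $3$-nilpotent. It follows that a countable homogeneous semigroup is $\aleph_0$-categorical precisely when it is periodic with $\aleph_0$-categorical maximal subgroups, and that the finite homogeneous semigroups with a given maximal subgroup fall into finitely many families.
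\end{abstract}

\maketitle

\section{Introduction}

A structure is \emph{homogeneous} if each isomorphism between two of its finitely generated (f.g.) substructures is the restriction of an automorphism. This is the algebraic counterpart of quantifier elimination, since a complete theory which eliminates quantifiers has homogeneous saturated models. Moreover, a countable homogeneous structure of finite signature is $\aleph_0$-categorical exactly when it is \emph{uniformly locally finite} (ULF), meaning that for each $n$ its $n$-generated substructures have bounded finite size \cite[Section 6.4]{Hodges}.

Finite homogeneous groups are known \cite{CF00}, and there is a structure theory in the solvable case \cite{CF91}. Berline and Cherlin \cite{BC} showed that a ring of prime power characteristic with quantifier elimination is assembled from a nilpotent radical and explicitly known pieces; the nilpotent part admits no list \cite{SW}. For semigroups, the homogeneous semilattices were found by Droste, Kuske and Truss \cite{DKT}. Quinn-Gregson then classified the homogeneous bands \cite{QGb}, studied inverse semigroups \cite{QGi}, and classified the homogeneous completely simple semigroups modulo groups, and with them the finite regular ones \cite{QGc}. All of these classifications concern regular semigroups. We know of no earlier structure theorem without that hypothesis, even for finite semigroups.

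In this paper we consider arbitrary homogeneous semigroups. Our main result is that each is a semilattice of homogeneous components of at most two isomorphism types, one a retract nil-extension of a completely simple semigroup and the other idempotent-free (Theorem \ref{main}). The commutative idempotent-free components are classified in Theorem \ref{comm}. If every element has a power in a subgroup then more is true: the semigroup has a completely regular quotient whose idempotent classes are $3$-nilpotent, and the dichotomy between normal and linearly ordered bands in \cite{QGb} persists in this quotient (Theorem \ref{epi}). We also prove that the sixth power of any element of finite order lies in a subgroup, whatever the subgroups may be, and that the fifth power need not (Theorem \ref{index}).

These results apply to every semigroup with quantifier elimination, and so give an analogue for semigroups of the theorem of Berline and Cherlin. They also reduce the local finiteness and $\aleph_0$-categoricity of a periodic homogeneous semigroup to that of its maximal subgroups. As for rings, the outcome is a structure theory rather than a list. We show that all homogeneous digraphs occur in the nilpotent part, and that arbitrary finite simplicial complexes occur as invariants of finite commutative examples. We do not determine all the ways in which components can be glued together, nor the non-commutative idempotent-free components.

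Section 2 recalls the semigroup theory that we need. In Section 3 we show that the regular $\mathcal J$-classes of a homogeneous semigroup are completely simple, and in Section 4 we use this to treat epigroups. Elements of infinite order are dealt with in Section 5, which contains the general decomposition. The bound on the index is proved in Section 6. Section 7 gives the model theoretic consequences, and Section 8 the examples. Structures may have any cardinality.

\section{The theory of semigroups}

We follow \cite{CP,Howie} for Green's relations, and write $x\le_{\mathcal J}y$ if $x\in S^1yS^1$. Idempotents are ordered by $f\le e$ if $ef=fe=f$. A \emph{group element} is an element $x$ of a subgroup; equivalently, $x\Hr x^2$. Suppose that some power of $x$ lies in a maximal subgroup $H_e$. Then so do all higher powers, and $xe=ex\in H_e$. In this case we write
\[ x^\omega=e,\qquad r(x)=xe. \]
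The least $n$ for which $x^n$ is a group element is the \emph{index} of $x$, and the order of $r(x)$ in $H_e$ is its \emph{period}. An \emph{epigroup} is a semigroup in which every element has a power in a subgroup \cite{Shevrin}. Periodic semigroups are epigroups. A semigroup is \emph{completely regular} if it consists of group elements.

A semigroup with zero is \emph{nil} if each element has a power equal to zero, and \emph{$3$-nilpotent} if all products of three elements are zero. If $K$ is an ideal of $T$ containing a power of every element, then $T$ is a \emph{nil-extension} of $K$. It is a \emph{retract} nil-extension if some morphism $T\to K$ fixes $K$ pointwise.

In a completely simple semigroup each $\mathcal H$-class is a group, $kl\in R_k\cap L_l$ for all $k,l$, and the idempotents of an $\mathcal L$-class form a left zero semigroup. If $J$ is a $\mathcal J$-class containing an idempotent which is minimal among the idempotents of $J$, then the principal factor of $J$ is completely simple or completely $0$-simple \cite[Chapter 3]{Howie}. So all elements of $J$ are regular, and either $J$ is a completely simple subsemigroup or there is $a\in J$ with $a^2\notin J$.

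A \emph{filter} of $S$ is a subsemigroup $F$ such that $xy\in F$ implies $x,y\in F$. Lying in the same filters is the least semilattice congruence on $S$, and its classes are the \emph{components} of $S$. A component has no non-trivial semilattice quotient. If an ideal $N$ contains $x$ whenever it contains $x^2$, then each element outside $N$ lies in a filter disjoint from $N$. For these facts see \cite[Chapter II]{Petrich}.

Let $S$ be homogeneous. By an \emph{orbit} we mean an orbit of $\operatorname{Aut}(S)$, and we write automorphisms on the right. Two elements of infinite order lie in the same orbit, as do two elements of finite order with the same index and period. In particular the idempotents form one orbit, so all maximal subgroups are isomorphic. The following observation from \cite{QGi} is immediate.

\begin{lemma}\label{quasi}
Let $T$ be a subsemigroup of a homogeneous semigroup, and suppose that every automorphism taking some element of $T$ into $T$ maps $T$ onto itself. Then $T$ is homogeneous.
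\end{lemma}

It applies to components, to maximal subgroups and to characteristic subsemigroups.

\section{Regular elements}

Throughout this section $S$ is a homogeneous semigroup. For inverse semigroups, results similar to the next two appear in \cite{QGi}.

\begin{lemma}\label{local}
If $e$ is an idempotent, then every element of $eSe\setminus H_e$ is strictly below $e$ in the $\mathcal J$-order. In particular $eSe\setminus H_e$ is closed under multiplication, and $f<_{\mathcal J}e$ for each idempotent $f<e$.
\end{lemma}

\begin{proof}
Suppose that $s,t\in eSe$ and $st=e\ne ts$. Then $s$ and $t$ generate a bicyclic monoid, so both have infinite order. We have $s\R s^2$ and $t\Lr t^2$. Some automorphism takes $t$ to $s$, so $s\Hr s^2$. Now $s^\omega$ lies in $eSe$ and is $\mathcal R$-related to $e$, so $s^\omega=e$. Thus $s$ is a unit of $eSe$ and $ts=e$, a contradiction.

Hence one-sided inverses in $eSe$ are two-sided. If $x\in eSe$ and $e\le_{\mathcal J}x$, then $e=uxv$ with $u,v\in eSe$. So $u$ and $v$ are units, and therefore $x\in H_e$.
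\end{proof}

\begin{proposition}\label{cs}
Every $\mathcal J$-class of $S$ which contains an idempotent is a completely simple subsemigroup.
\end{proposition}

\begin{proof}
Suppose that $J$ is a counterexample. By Lemma \ref{local} each idempotent of $J$ is minimal in $J$, so there is a regular element $a\in J$ with $a^2\notin J$. Let $b$ be an inverse of $a$, and put $e=ab$ and $f=ba$. Then $e,f\in J$, while $fe\notin J$ since $a^2=a(fe)a$. We shall find an automorphism which fixes $f$ and moves $e$ out of $J$.

There is an idempotent $g<_{\mathcal J}e$. Indeed, if $a$ has finite order we may take $g=a^\omega$. Otherwise $a^2$ is in the orbit of $a$, so is regular, and we take $g$ in its $\mathcal J$-class. If $g=set$, then $etgse$ is an idempotent strictly below $e$. As the idempotents form one orbit, there is also an idempotent $d>e$.

Let $A$ consist of $efe$ and $afe$, together with $efb$ if $ef\notin J$. Then $\langle A\rangle\subseteq eSe\setminus H_e$, so both $d$ and $e$ are identities for $\langle A\rangle$ which lie outside it. Hence some automorphism fixes $A$ pointwise and takes $d$ to $e$. Let $e'$ be the image of $e$. Then $e'<e$ and $A\subseteq e'Se'\setminus H_{e'}$.

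Since $fe=b(afe)$, we have $fe<_{\mathcal J}e'$ and
\[ fe'=fee'=fe,\qquad e'fe'=e'(efe)e'=efe. \]
So any alternating product of $e$ and $f$ which contains the factor $fe$ lies strictly $\mathcal J$-below $e'$, and is unchanged when $e$ is replaced by $e'$. If $ef\notin J$ the same holds for $ef=(efb)a$. If $ef\in J$ then $ef\R e$, so $e'f\R e'$.

The remaining products are $e$, $f$ and, if it is in $J$, $ef$. These are distinct, since any equality between them would force $fe\in J$. The corresponding products $e'$, $f$ and $e'f$ are also distinct: $e'$ and $e'f$ are strictly $\mathcal J$-below $f$, and $e'f=e'$ would give $e'=efe<_{\mathcal J}e'$. None of these remaining products is strictly $\mathcal J$-below $e'$. Therefore $e\mapsto e'$, $f\mapsto f$ defines an isomorphism $\langle e,f\rangle\to\langle e',f\rangle$. An automorphism extending it preserves $J$, so $e'\in J$, contrary to Lemma \ref{local}.
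\end{proof}

For such a class $J$, let $F_J$ be the set of elements which are $\mathcal J$-above or in $J$.

\begin{corollary}\label{filter}
The set $F_J$ is a filter of $S$, and $J$ is an ideal of $F_J$.
\end{corollary}

\begin{proof}
Let $x\in F_J$ and $j\in J$, and write $j^\omega=uxv$. Then $xvj^\omega\in J$, so $jxvj^\omega\in J$, and hence $jx\in J$. Dually $xj\in J$. If also $y\in F_J$ then $jxy\in J$, so $xy\in F_J$. Clearly $F_J$ contains the factors of each of its elements.
\end{proof}

Let $I$ and $\Lambda$ be the sets of $\mathcal R$-classes and $\mathcal L$-classes of $J$. Then $F_J$ acts on the left of $I$ by $x\cdot R_k=R_{xk}$, and dually on the right of $\Lambda$. Elements of $J$ act as constant maps. If $x\in F_J$ commutes with an idempotent $e\in J$, then $xe\in H_e$, so $x$ fixes $R_e$ and $L_e$.

\begin{lemma}\label{trans}
Any bijection between finite subsets of $I$ is induced by an automorphism of $S$ which preserves $J$. If the bijection fixes $R_e$, where $e$ is idempotent, then the automorphism may be chosen to fix $e$. Dually for $\Lambda$.
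\end{lemma}

\begin{proof}
Represent the $\mathcal R$-classes by their idempotents in $L_e$. The bijection becomes an isomorphism between finite left zero semigroups.
\end{proof}

\section{Homogeneous epigroups}

We begin with the nil case.

\begin{proposition}\label{nil}
A homogeneous nil semigroup $T$ is $3$-nilpotent.
\end{proposition}

\begin{proof}
A non-zero element $u$ cannot equal $puq$ with $p,q\in T^1$ not both $1$, since then $u=p^nuq^n=0$ for large $n$. Suppose that $u\ne0$, that $v=sut$ with $s,t\in T^1$ not both $1$, and that $u^2=v^2=uv=vu=0$. We claim that $v=0$. Otherwise $u$ and $v$ are interchanged by an automorphism $\theta$, and $u=(s\theta)su\,t(t\theta)$, which is impossible.

Let $u^2=0$ and $a\in T$. The claim, applied to $v=uau$, gives $uau=0$. It then applies to $v=ua$ and to $v=au$. So $uT=Tu=\{0\}$.

If $x^n=0$ with $n\ge4$, then $x^{n-2}$ has square zero, and so $x^{n-1}=0$. Thus $x^3=0$ for all $x$, whence $x^2T=Tx^2=\{0\}$. Now $(xyx)^2=0$, so $(xy)^2=(xyx)y=0$, and finally $xyz=0$.
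\end{proof}

For the rest of this section $S$ is a homogeneous epigroup. Let $K_\alpha$ $(\alpha\in Y)$ be its regular $\mathcal J$-classes, and put $S_\alpha=\{x:x^\omega\in K_\alpha\}$. An element $x$ lies in the same filters as $x^\omega$. So by Corollary \ref{filter} the $S_\alpha$ are the components of $S$. Thus $Y$ is a semilattice, $S_\alpha$ is a nil-extension of $K_\alpha$, and $F_{K_\beta}=\bigcup_{\alpha\ge\beta}S_\alpha$. (This passage is standard; see \cite{Shevrin}.) Write $I_\beta$ for the set of $\mathcal R$-classes of $K_\beta$.

\begin{lemma}\label{action}
Let $x\in S_\alpha$ and $\alpha\ge\beta$. Then either $x^\omega$ acts on $I_\beta$ as the identity, or $x$ and $x^\omega$ act as the same constant. Moreover $xk=r(x)k$ for all $k\in K_\beta$. The dual statements also hold.
\end{lemma}

\begin{proof}
Put $F=F_{K_\beta}$. We first show that there are no $a\in F$ and distinct $i,j,k\in I_\beta$ with
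\begin{equation}\label{forb}
a\cdot j=k,\qquad a\cdot k=a\cdot i=i.
\end{equation}
Otherwise, let $b$ be the image of $a$ under an automorphism which fixes $i$ and interchanges $j$ and $k$. Then $ba$ fixes $i$ and $j$, and hence so does $h=(ba)^\omega$. The filter $F_{J_h}$ contains $a$, so $ha^2h\in H_h$ by Corollary \ref{filter}. Thus $h=gha^2h$ for some $g\in H_h\subseteq F$. But $a^2h$ sends both $i$ and $j$ to $i$, so $h\cdot i=h\cdot j$, a contradiction.

Suppose that an idempotent $e\in F$ acts neither as the identity nor as a constant. Then there are distinct $i,j,k$ such that $e$ fixes $i$ and $k$, and $e\cdot j=k$. By Lemma \ref{trans} some image $e'$ of $e$ fixes $i$ and $j$ and has $e'\cdot k=i$. Now $a=ee'$ satisfies \eqref{forb}, which is impossible.

Suppose that $x^\omega$ acts as the constant $i$. Then $x$ fixes $i$, and all large powers of $x$ act as the constant $i$. If $x$ does not, let $a$ be its highest power which does not. Then $a^2$ does, and any $j$ with $a\cdot j\ne i$ gives an instance of \eqref{forb}. This proves the first assertion.

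In both cases $x^\omega$ fixes the $\mathcal R$-class of $xk$. Hence $xk\in x^\omega S$, and $r(x)k=x^\omega xk=xk$.
\end{proof}

\begin{lemma}\label{hom}
For all $x,y\in S$ we have $r(xy)=r\big(r(x)r(y)\big)$.
\end{lemma}

\begin{proof}
Both sides lie in $K_\beta$, where $xy\in S_\beta$. Call them $u$ and $v$. By Lemma \ref{action}, for every $k\in K_\beta$,
\[ uk=xyk=r(x)r(y)k=vk, \]
and dually $ku=kv$. So $u\Hr v$, and taking $k=u^\omega$ gives $u=v$.
\end{proof}

\begin{theorem}[Structure Theorem for homogeneous epigroups]\label{epi}
Let $S$ be a homogeneous epigroup, and let $x\mathrel\rho y$ mean $r(x)=r(y)$.
\begin{enumerate}[label=(\roman*),font=\normalfont]
\item The relation $\rho$ is a congruence, and each class contains exactly one group element. The quotient $S/\rho$ is completely regular, with the same maximal subgroups as $S$.
\item Each idempotent class of $\rho$ is a homogeneous $3$-nilpotent semigroup.
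\item The components $S_\alpha$ are homogeneous and pairwise isomorphic, and $r$ is a retraction of $S_\alpha$ onto the homogeneous completely simple semigroup $K_\alpha$.
\item If $Y$ is a chain, then $r$ is a retraction of $S$ onto a homogeneous subsemigroup isomorphic to $S/\rho$. If not, then $S/\rho$ is a strong semilattice of completely simple semigroups.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) follows from Lemma \ref{hom}: we may identify $S/\rho$ with $\bigcup_\alpha K_\alpha$ under the product $r(kl)$. If $k$ and $l$ lie in comparable components then $kl$ is a group element, so this product is $kl$. Part (iii) and the first half of (iv) now follow from Lemma \ref{quasi} and the fact that the idempotents form one orbit.

An idempotent class has the form $r^{-1}(e)$ with $e$ idempotent. It is a nil semigroup with zero $e$, and is homogeneous by Lemma \ref{quasi}. So (ii) follows from Proposition \ref{nil}.

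Finally, suppose that $\alpha$ and $\gamma$ are incomparable. We claim that an idempotent $e\in S_\delta$ acts as a constant on $I_\epsilon$ whenever $\delta>\epsilon$. Such an $e$ lies above an idempotent of $K_\epsilon$, namely $(eke)^\omega$ for any $k\in K_\epsilon$, and the pairs $e>f$ of idempotents form one orbit. So if the claim fails once, then by Lemma \ref{action} every such $e$ acts as the identity on $I_\epsilon$, and $|I_\epsilon|>1$. The product of an idempotent of $S_\alpha$ and one of $S_\gamma$ then acts as the identity on $I_{\alpha\gamma}$. But it lies in $S_{\alpha\gamma}$, so acts as a constant. This proves the claim, and its dual also holds.

It follows that the $\mathcal R$-class and $\mathcal L$-class of an idempotent $f\le e$ in $K_\epsilon$ are determined by $e$. So in $S/\rho$ no idempotent lies above two idempotents of one $\mathcal D$-class. A completely regular semigroup with this property is a strong semilattice of completely simple semigroups \cite[Theorem IV.1.6]{PR}.
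\end{proof}

For a band $\rho$ is trivial, and (iv) is the theorem of \cite{QGb} that a homogeneous band is linearly ordered or normal.

\begin{corollary}\label{class}
Let $H$ be a subgroup of $S$ of finite order $m$. Then any product of at least $3m$ elements of $r^{-1}(H)$ lies in $H$.
\end{corollary}

\begin{proof}
Let $e$ be the identity of $H$, with $e\in K_\alpha$. Four of the prefixes of the product, counting the empty one, have the same image in $H$ under $r$. So the product has a factor which is a product of three elements of $r^{-1}(e)$. This factor equals $e$. Hence the product lies in $K_\alpha\cap r^{-1}(H)=H$.
\end{proof}

\section{Elements of infinite order}

We return to an arbitrary homogeneous semigroup $S$. Let $J$ be a $\mathcal J$-class containing an idempotent, put $F=F_J$, and let $\sqrt J$ be the set of elements with a power in $J$. The last step of the next proof exploits the fact that left and right multiplications commute, as does Kimura's example of a non-embeddable amalgam \cite[Section 9.4]{CP}.

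\begin{proposition}\label{radical}
The set $\sqrt J$ is an ideal of $F$.
\end{proposition}

\begin{proof}
Let $N$ be the union of all ideals of $F$ which are contained in $\sqrt J$. Then $J\subseteq N$, and $N$ is homogeneous by Lemma \ref{quasi}. It is an epigroup with a single component, so Section 4 applies to it. In particular its elements act as constants on $I$ and $\Lambda$.

Suppose that $N\ne\sqrt J$. By passing to a power we find $a\in\sqrt J\setminus N$ with $a^2\in N$. Let $e=a^\omega$, and note that $a$ fixes $R_e$ and $L_e$. We claim that there is $b\in F$ with
\begin{equation}\label{b}
ab\notin\sqrt J,\qquad ab\cdot R_e=R_e,\qquad L_e\cdot ba=L_e.
\end{equation}
Suppose first that $a$ acts as a constant on both $I$ and $\Lambda$. As $a\notin N$, there are $s,t\in F^1$ with $sat\notin\sqrt J$, and $b=ts$ satisfies \eqref{b}. Otherwise, by duality, we may assume that $a$ is not constant on $I$. Since $a^2$ is constant, there are distinct $i=R_e$, $j$ and $k$ satisfying \eqref{forb}. Let $b$ be the image of $a$ under an automorphism which fixes $e$ and interchanges $j$ and $k$. Then $ab$ and $ba$ commute with $e$, so they fix $R_e$ and $L_e$. Also $ab$ fixes $k$, so none of its powers is constant on $I$. This proves the claim.

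No power of $ab$ is a group element. For if $(ab)^\omega=h$, then the filter $F_{J_h}$ contains $a$, and hence $e$. As also $h\in F$, this gives $h\in J$, contrary to \eqref{b}. Since the elements of infinite order form one orbit, every subgroup of $S$ is therefore periodic.

By \eqref{b} the elements $abe$ and $eba$ lie in $H_e$. So there is $p\ge1$ such that $x=(ab)^p$ and $y=(ba)^p$ satisfy $xe=e=ey$. Put
\[ u_t=x^ta=ay^t\qquad(t\ge0). \]
These elements are distinct, since $ab$ has infinite order. Each satisfies $u_te=eu_t=g$, where $g=r(a)$. Also $u_su_t=x^sa^2y^t\in N$. So any product $w$ of two or more of the $u_t$ lies in $N$ and commutes with $e$, whence $w^\omega=e$ and $r(w)=we\in\langle g\rangle$. By Corollary \ref{class} in $N$, any product of at least $6|\langle g\rangle|$ of the $u_t$ lies in $\langle g\rangle$.

Thus $\langle u_0,u_1,u_t\rangle$ is finite, of size bounded independently of $t$. Hence there are $s\ne t$ and an automorphism $\theta$ which fixes $u_0$ and $u_1$ and takes $u_s$ to $u_t$. But $xu_0=u_1$ gives $(x\theta)u_0=u_1$, and so for every $n$
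\[ (x\theta)u_n=(x\theta)u_0y^n=u_1y^n=u_{n+1}. \]
Since $u_{n+1}=xu_n$, induction shows that $\theta$ fixes every $u_n$. This is a contradiction.
\end{proof}

\begin{theorem}[Structure Theorem for homogeneous semigroups]\label{main}
A homogeneous semigroup is the semilattice of its components, and these are homogeneous. Each component is either
\begin{enumerate}[label=(\roman*),font=\normalfont]
\item a retract nil-extension of a homogeneous completely simple semigroup, in which the preimage of each idempotent is $3$-nilpotent; or
\item idempotent-free.
\end{enumerate}
Any two components of the same kind are isomorphic.
\end{theorem}

\begin{proof}
Components are homogeneous by Lemma \ref{quasi}. Consider the component of an idempotent with $\mathcal J$-class $J$. It contains $\sqrt J$ and is contained in the filter $F$. The ideal $\sqrt J$ of $F$ contains $x$ whenever it contains $x^2$. So each element of $F\setminus\sqrt J$ lies in a filter of $F$, and hence of $S$, which misses $\sqrt J$. Thus the component is $\sqrt J$, and it has the form (i) by Theorem \ref{epi}.

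Automorphisms permute the components. Those of kind (i) all meet the orbit of idempotents, and those of kind (ii) all meet the orbit of elements of infinite order.
\end{proof}

The completely simple semigroups in (i) fall under the classification in \cite{QGc}, when they are countable. We turn to the components of kind (ii).

\begin{proposition}\label{free}
A homogeneous semigroup contains no free semigroup of rank $2$. If $x$ and $y$ freely generate a free commutative subsemigroup, then $x$ is a group element.
\end{proposition}

\begin{proof}
Let $(x,y)$ be a pair of free generators of either kind. Then $(x,xy)$, $(x,yx)$ and $(x^2,y)$ are pairs of the same kind, and all such pairs lie in one orbit. So $v\in uS\cap Su$ for every such pair $(u,v)$, and by symmetry $u\Hr v$. Hence $x\Hr y\Hr x^2$, and $x$ and $y$ lie in a maximal subgroup $H$.

In the non-commutative case, $\{x^2,xy,yx,y^2\}$ and $\{x^2,xy,yx,y^3\}$ are prefix codes, so each generates a free semigroup of rank $4$. Some automorphism therefore fixes $x^2$, $xy$ and $yx$ but moves $y^2$. This is impossible, since it preserves $H$ and $y^2=(yx)(x^2)^{-1}(xy)$.
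\end{proof}

\begin{lemma}\label{sep}
If $x$ has infinite order and $x^2=xy=yx=y^2$, then $x=y$.
\end{lemma}

\begin{proof}
As $x$ and $x^5$ lie in the same orbit, $x=u^5$ for some $u$. We have $u^ayu^b=u^{5+a+b}$ whenever $a\ge5$ or $b\ge5$. Suppose that $x\ne y$, and choose $a,b\ge0$ with $a+b$ maximal such that $z=u^ayu^b$ differs from $u^m$, where $m=5+a+b$. Then $uz=zu=u^{m+1}$. It follows that $z$ is not a power of $u$, and that $z^2=u^{2m}$ (by hypothesis if $a=b=0$).

Since $2(m-2)>m$, the element $u^m$ is not a product of two elements of $\langle u^{m-2},u^{m-1},u^m\rangle$. Replacing it by $z$ therefore gives an isomorphism onto $\langle u^{m-2},u^{m-1},z\rangle$. Let $v$ be the image of $u$ under an automorphism extending this. Then
\[ z=v^m=vu^{m-1}=(vu^{m-2})u=v^{m-1}u=u^m, \]
a contradiction.
\end{proof}

\begin{theorem}[Classification Theorem for commutative idempotent-free components]\label{comm}
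The commutative idempotent-free components of homogeneous semigroups are, up to isomorphism, exactly the semigroups $\Q_{>0}\times D$ under addition, where $D$ is a divisible periodic abelian group.
\end{theorem}

\begin{proof}
Let $T$ be such a component, written additively. It is archimedean, and is separative by Lemma \ref{sep}, so it is cancellative \cite[Section 4.3]{CP}. Its group of fractions has torsion-free rank $1$ by Proposition \ref{free}, and is divisible since $x$ and $nx$ lie in the same orbit. So this group is $\Q\times D$ with $D$ as stated. As $T$ has no element of finite order, we may assume that $T\subseteq\Q_{>0}\times D$.

Let $g=a-b\in\Q_{>0}\times D$, where $a,b\in T$, and let $A$ be the group generated by $a$ and $b$. Choose $k,l\ge1$ with $kg=lb$ such that $k$ annihilates the torsion subgroup of $A$. Multiplication by $k+1$ is injective on $A$, so $(a,b)$ and $((k+1)a,(k+1)b)$ lie in the same orbit of $T$. The difference of the second pair is $(k+1)g=a+(l-1)b\in T$. Hence $g\in T$.

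Conversely, $\Q_{>0}\times D$ has one component. An isomorphism between f.g. subsemigroups extends to the groups they generate, and then to the divisible hulls of these groups in $\Q\times D$. The hulls are direct summands of finite rank, so have isomorphic complements. We obtain an automorphism of $\Q\times D$, and it preserves the sign of the first coordinate.
\end{proof}

\section{The index of an element}

By Proposition \ref{nil} an element of period $1$ has index at most $3$. Corollary \ref{class} bounds the index in terms of the period. We now remove the dependence on the period.

\begin{theorem}\label{index}
In a homogeneous semigroup every element of finite order has index at most $6$. The value $6$ is attained.
\end{theorem}

The value $6$ occurs in Example \ref{six}. For the bound, suppose throughout this section that $x$ has index $n\ge7$ and period $M$. By Theorem \ref{main} we may work in the component of $x$, on which $r$ is a retraction. Identify $C=\langle r(x)\rangle$ with the additive group of the ring $\Z_M$, so that $r(x)=1$. Let $X$ be the set of elements $y\in r^{-1}(C)$ of index $n$ for which $r(y)$ is a unit.

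By Corollary \ref{class} there is a greatest $W$ such that some product $y_1\cdots y_W$ of elements of $X$ lies outside $C$, and $W\ge n-1\ge6$. We call any such sequence $(y_1,\dots,y_W)$ a \emph{word}. Its \emph{profile} is $(r(y_1),\dots,r(y_W))$. Every automorphism of $C$ extends, so any unit multiple of a profile is a profile.

A \emph{window} is a block of consecutive letters in a word. Its \emph{sum} is the sum of its profile, and its \emph{index} is the index of the product of its letters. This product is not a group element. Hence a window of length greater than $W/2$, which we call \emph{long}, has index $2$.

\begin{lemma}\label{splice}
Let $P$ and $P'$ be windows of words $w$ and $w'$, with the same index. Suppose that the sum of $P$ is $\lambda$ times the sum of $P'$, where $\lambda$ is a unit. Then $P$ and $P'$ have the same length. Moreover, if we multiply the profile of $w'$ by $\lambda$, and then put the profile of $P$ in the position of $P'$, we obtain the profile of a word.
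\end{lemma}

\begin{proof}
Let $z$ and $z'$ be the products of $P$ and $P'$. The map taking $(z')^i$ to $z^i$ and $c\in C$ to $\lambda c$ is an isomorphism $\langle z'\rangle\cup C\to\langle z\rangle\cup C$. Extend it to an automorphism $\theta$, which preserves $X$. Then $w'\theta$ is a word in which the window $P'\theta$ has product $z$. Replacing this window by $P$ does not change the whole product. So $P$ is no longer than $P'$, by the choice of $W$. By symmetry the lengths are equal.
\end{proof}

Let $q$ be a prime dividing $M$, and write $\Z_M=\Z_{q^a}\times\Z_{M'}$ with $q\nmid M'$. We refer to the two coordinates as being \emph{at $q$} and \emph{away from $q$}. When we \emph{work at $q$}, we consider only words with a fixed profile away from $q$, and only multipliers $\lambda$ equal to $1$ away from $q$. We then display only the coordinate at $q$. The \emph{valuation} of $s\in\Z_{q^a}$ is the greatest $v\le a$ with $q^v\mid s$.

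\begin{lemma}\label{long}
Suppose that a word has a long window $P$ of length less than $W$, whose sum is divisible by $q$. Then, without changing the profile away from $q$, we can find a word in which the window in the same position has any prescribed multiple of $q$ as its sum at $q$. If $q$ is odd we can also make this sum a unit at $q$.
\end{lemma}

\begin{proof}
By symmetry we may assume that $P$ is followed by a letter. Work at $q$, and let $P$ together with this letter have profile $(\alpha,\mathbf m,\beta)$, where $\alpha$ and $\beta$ are single entries. The sum of $\mathbf m$ is a unit, and after scaling we may assume that it is $1$. Let $T$ be the set of pairs $(\alpha',\beta')$ such that $(\alpha',\mathbf m,\beta')$ occurs in this position in some word. Apply Lemma \ref{splice} to the long windows $(\alpha',\mathbf m)$ and $(\mathbf m,\beta')$. For $(\alpha_1,\beta_1),(\alpha_2,\beta_2)\in T$ and a unit $\lambda$ we obtain
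\begin{align}
\alpha_1+1=\lambda(\alpha_2+1)&\ \Longrightarrow\ (\alpha_1,\lambda\beta_2)\in T,\label{one}\\
\beta_1+1=\lambda(\beta_2+1)&\ \Longrightarrow\ (\lambda\alpha_2,\beta_1)\in T.\label{two}
\end{align}

Let $v\ge1$ and $v'\ge0$ be the valuations of $\alpha+1$ and $\beta+1$. For $0\le d\le a$, let $U_d$ be the group of units congruent to $1$ modulo $q^d$. Let $A_d$ be the statement $\alpha U_d\times\{\beta\}\subseteq T$, and $B_d$ the statement $\{\alpha\}\times\beta U_d\subseteq T$. These become weaker as $d$ increases, and both hold for $d=a$.

If $d\ge v$ then $A_d$ implies $B_{d-v}$. Indeed, given $\lambda\in U_{d-v}$, the element $\alpha_2=\lambda^{-1}(\alpha+1)-1$ lies in $\alpha U_d$, and \eqref{one} gives $(\alpha,\lambda\beta)\in T$. In the same way, if $d\ge\max(v',1)$ then $B_d$ implies $A_{d-v'}$.

Let $d$ be least such that $B_d$ holds, and suppose that $d\ge1$. From $B_{\max(d,v')}$ we deduce $A_d$. From $A_{\max(d,v)}$ we then deduce $B_{\max(d-v,0)}$, contrary to the choice of $d$. So $B_0$ holds, and $(\alpha,-1)\in T$. By \eqref{two}, $(\lambda\alpha,-1)\in T$ for every unit $\lambda$. Thus the sum of the window can be any $s$ for which $s-1$ is a unit. This includes all multiples of $q$, and also $s=2$.
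\end{proof}

\begin{corollary}\label{W}
We have $W=6$, and so the sequence $(x,x,x,x,x,x)$ is a word.
\end{corollary}

\begin{proof}
If $W\ge7$, then windows of lengths $W-1$ and $W-3$ are long. Apply Lemma \ref{long} to a window of each length, one prime at a time. We can make both sums units at every odd prime dividing $M$. If $M$ is even, then at $2$ both sums are units when the lengths are odd, and both can be made $0$ when the lengths are even. The sums now differ by a unit factor, contrary to Lemma \ref{splice}.
\end{proof}

\begin{lemma}\label{three}
If $3\mid M$, then some word with profile $(1,\dots,1)$ away from $3$ has a window of length $4$ whose sum is divisible by $3$.
\end{lemma}

\begin{proof}
Suppose not, and work at $3$ among the words with this profile away from $3$. Let $T$ be the set of pairs $(\alpha,\beta)$ such that some word begins with profile $(\alpha,1,1,\beta)$. Then $(1,1)\in T$.

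We claim that $\alpha\equiv\beta\equiv1\pmod3$ for all $(\alpha,\beta)\in T$. If both are congruent to $-1$, the first four letters have sum divisible by $3$. If just one is, then $\lambda=(\alpha+\beta+2)/4\equiv-1$. Applying Lemma \ref{splice} to the middle four letters of $(x,\dots,x)$ gives a word with profile $(\lambda,\alpha,1,1,\beta,\lambda)$. Either its first four or its last four letters have sum divisible by $3$. This proves the claim.

Let $A$ and $B$ be the two projections of $T$. For each $\alpha\in A$ choose a word witnessing this. Its first three letters form a window of index $2$ or $3$, whose sum $\alpha+2$ has valuation $v\ge1$. If $v=a$, then Lemma \ref{splice} with $P=P'$ and $\lambda=-1$ puts some $(\alpha,-\beta)$ in $T$, contrary to the claim. So $v<a$.

Partition $A$ according to the index and the valuation. Let $Q$ be a class with valuation $v$. Fix $\alpha_2\in Q$, and let $\beta_2$ be the fourth entry in the profile of its chosen word. For each $\alpha_1\in Q$ there are exactly $3^v$ units $\lambda$ with $\alpha_1+2=\lambda(\alpha_2+2)$, and for each of them $(\alpha_1,\lambda\beta_2)\in T$ by Lemma \ref{splice}. Different $\alpha_1$ give different $\lambda$, so $3^v|Q|\le|B|$. There are at most two classes for each $v$, and hence
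\[ |A|\le 2|B|\sum_{v=1}^{a-1}3^{-v}<|B|. \]
The same count, using the windows $(1,1,\beta)$, gives $|B|<|A|$, a contradiction.
\end{proof}

\begin{proof}[Proof of the bound in Theorem \ref{index}]
Take a window of length $4$ as in Lemma \ref{three}, or in the word $(x,\dots,x)$ if $3\nmid M$. By Lemma \ref{long} we can make its sum equal to $6$ at each of the primes $2$ and $3$ which divides $M$. At the other primes the sum remains $4$, and both $4$ and $6$ are units there. So the sum is a unit multiple of $6$, which is the sum of the whole word $(x,\dots,x)$. These two long windows have different lengths, contrary to Lemma \ref{splice}.
\end{proof}

\section{Quantifier elimination and finiteness}

We first give a Burnside-type theorem. It uses Brown's lemma \cite{Brown}: if a semigroup has a morphism to a locally finite semigroup, and the preimage of each idempotent is locally finite, then it is itself locally finite.

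\begin{theorem}\label{ulf}
A periodic homogeneous semigroup with maximal subgroup $G$ is locally finite if and only if $G$ is, and is ULF if and only if $G$ is. A countable homogeneous semigroup is $\aleph_0$-categorical if and only if it is periodic and its maximal subgroups are $\aleph_0$-categorical.
\end{theorem}

\begin{proof}
By the Rees theorem, a completely simple semigroup with locally finite subgroups is locally finite. By Brown's lemma the same is true of a completely regular semigroup, as it is a semilattice of completely simple semigroups. Theorem \ref{epi} and a second use of Brown's lemma give the first assertion.

If $G$ is ULF then it lies in a locally finite variety $\mathcal V$ of groups. Consider the class of semigroups having a morphism to a completely regular semigroup with subgroups in $\mathcal V$, such that the non-empty preimages of idempotents are $3$-nilpotent. This class is closed under direct products, and its members are locally finite as above. If their $n$-generated subsemigroups had unbounded size, then a product of members would have an infinite $n$-generated subsemigroup. So there is a bound $f_{\mathcal V}(n)$, depending only on $\mathcal V$ and $n$. The converses are clear. The final assertion follows since $G$ is homogeneous and a ULF semigroup is periodic.
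\end{proof}

\begin{theorem}[Structure Theorem for semigroups with quantifier elimination]\label{qe}
Let $S$ be a semigroup whose theory eliminates quantifiers in the language $\{\cdot\}$. Then $x^6$ is a group element for every $x\in S$. The relation $\rho$ is a congruence, $S/\rho$ is completely regular, and the idempotent classes of $\rho$ are $3$-nilpotent. If the subgroups of $S$ are finite, then its theory is $\aleph_0$-categorical.
\end{theorem}

\begin{proof}
Let $S^*$ be an $\aleph_0$-saturated and strongly $\aleph_0$-homogeneous elementary extension of $S$ \cite[Chapter 8]{Hodges}. By quantifier elimination, $S^*$ is homogeneous in our sense. Let $x\in S^*$ have infinite order. Any finitely many of the conditions saying that $x$ and $y$ freely generate a free commutative semigroup are met by a large power $y$ of $x$. By saturation some $y$ meets them all, so $x$ is a group element by Proposition \ref{free}.

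Thus $S^*$ is an epigroup, and by Theorem \ref{index} all its sixth powers are group elements. In particular $r$ is definable. The assertions about $\rho$ hold in $S^*$ by Theorem \ref{epi} and are first order, so they hold in $S$. If the subgroups of $S$ are finite then so are those of $S^*$, and $S^*$ is ULF by Theorem \ref{ulf}. A ULF structure with quantifier elimination has an $\aleph_0$-categorical theory.
\end{proof}

For finite semigroups we use a theorem of Cherlin and Hrushovski \cite[Section 1.2]{CH}. For a fixed finite language and a fixed $k$, the finite structures with at most $k$ orbits on $4$-tuples are divided into finitely many families. Each family consists of envelopes of a single countable Lie coordinatizable structure, and its members are determined by finitely many dimension invariants. We call these \emph{Cherlin--Hrushovski families}.

\begin{theorem}\label{finite}
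Let $S$ be a finite homogeneous semigroup, whose maximal subgroup $G$ has elements of exactly $d$ different orders. Then $S$ is a retract nil-extension of a finite homogeneous completely simple semigroup $K$, and $S^{5d+1}=K$. If $G$ is trivial then $S^3=K$. For each $m$, the finite homogeneous semigroups with $|G|\le m$ lie in finitely many Cherlin--Hrushovski families.
\end{theorem}

\begin{proof}
The finite semilattice $Y$ has a transitive automorphism group, so is trivial, and Theorem \ref{epi} gives the retraction. By Theorem \ref{index} there are at most $5d$ orbits on $S\setminus K$. If $G$ is trivial there are at most two, by Theorem \ref{epi}(ii). If a product lies outside $K$, then its prefixes are strictly decreasing in the $\mathcal J$-order, because $S/K$ is nil. As $S$ is finite they lie in different orbits. This gives the bounds.

The groups of order at most $m$ generate a locally finite variety $\mathcal V$. By the proof of Theorem \ref{ulf}, a $4$-tuple in $S$ generates at most $f_{\mathcal V}(4)$ elements. By homogeneity, the number of orbits on $4$-tuples is bounded in terms of $m$.
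\end{proof}

\section{Examples}

Our first two examples use the same construction. Let $G$ be a periodic homogeneous abelian group and $N$ a locally finite nil semigroup. Suppose that each non-zero $s\in N$ has a \emph{degree} in $G$, and that $\deg(st)=\deg s+\deg t$ whenever $st\ne0$. Then
\[ S=\{(s,\deg s):s\ne0\}\cup(\{0\}\times G) \]
is a subsemigroup of $N\times G$, and $r$ is the projection onto $G$. Suppose that each element of $S$ is determined by its index and its image under $r$, and that each automorphism of $G$ extends to $S$. Then $S$ is homogeneous. Indeed, an isomorphism $\phi$ between finite subsemigroups restricts to one between subgroups of $G$, and this restriction extends to an automorphism $\theta$ of $S$. Both $\phi$ and $\theta$ preserve indices and commute with $r$, so $\theta$ extends $\phi$.

\begin{example}\label{six}
Let $G=\Z_{10}$, and let $N$ be generated by $x_1,x_3,x_7,x_9$ subject to
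\[ x_ux_v=0\ \ (u\ne v),\qquad x_1^5=x_3^5=x_7^5=x_9^5. \]
Then $x_u^6=0\ne x_u^5$. Put $\deg x_u^i=iu$. In $S$ the elements $x_u$ have index $6$ and the elements $x_u^2$ have index $3$. The elements $x_u^3$, $x_u^4$ and $x_u^5$ have index $2$, and their degrees run once through the non-zero elements of $G$. So an element is determined by its index and degree. Multiplication by a unit $\lambda$ extends to $S$ by $x_u\mapsto x_{\lambda u}$. Thus $S$ is a commutative homogeneous semigroup of order $27$ with an element of index $6$.
\end{example}

\begin{example}
Let $\Delta$ be any simplicial complex whose vertices form a set $P$ of primes, and let $G=\bigoplus_{p\in P}\Z_p$. Let $N$ consist of $0$ and a symbol $g^*$ of degree $g$ for each non-zero $g\in G$ whose support is a face of $\Delta$. Put $g^*h^*=(g+h)^*$ if the supports of $g$ and $h$ are disjoint and their union is a face, and $g^*h^*=0$ otherwise. Each $g^*$ has index $2$, and automorphisms of $G$ preserve supports. So the resulting commutative semigroup $S_\Delta$ is homogeneous. The periods of its non-group elements determine $\Delta$, and a face with $k$ vertices gives a product of $k$ elements outside $G$. Hence the nilpotency class in Theorem \ref{finite} cannot be bounded independently of $G$, and a list of all finite homogeneous semigroups would include a list of all finite simplicial complexes.
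\end{example}

\begin{example}
Let $D$ be a homogeneous loopless digraph. On $D\cup\{z,0\}$ put $uv=z$ if $u,v\in D$ and either $u=v$ or $u\to v$, and let all other products be $0$. Isomorphisms between subsemigroups fix $z$ and $0$ where defined, and restrict to isomorphisms between induced subdigraphs. So this $3$-nilpotent semigroup is homogeneous, and it determines $D$. Henson's digraphs \cite{Henson} thus give $2^{\aleph_0}$ countable homogeneous $3$-nilpotent semigroups.
\end{example}

Finally, the congruence in Theorem \ref{epi} need not come from a retraction.

\begin{example}
Let $T_2$ be the countable homogeneous semilinear order in which each point has two cones (see \cite{DKT,QGb}). Let $S$ consist of $T_2$ and a symbol $z_C$ for each cone $C$. Put $\bar s=s$ for $s\in T_2$, and $\bar z_C=\beta$ if $C$ is a cone of $\beta$. Given $s,t\in S$, let $\beta=\bar s\wedge\bar t$. For each cone $C$ of $\beta$, with other cone $C'$, put $st=z_C$ in the three cases
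\[ \bar s\in C,\ \bar t\in C';\qquad \bar s\in C,\ t=z_C;\qquad s=z_C,\ \bar t\in C'. \]
In all other cases put $st=\beta$. For associativity, map $\{s:\bar s\ge\beta\}$ onto the five-element semigroup
\[ \langle c,c'\mid c^2=c,\ (c')^2=c',\ cc'c=c'cc'=0\rangle. \]
Send $s$ to $c$ or $c'$ if $\bar s$ is in $C$ or $C'$, and send $z_C,z_{C'},\beta$ to $cc',c'c,0$. This map preserves products and is injective on $\{s:\bar s=\beta\}$.

An isomorphism between finite subsemigroups $A$ and $B$ restricts to one between the subsemilattices $A\cap T_2$ and $B\cap T_2$. It respects the cones $C$ with $z_C\in A$, since $\alpha\in C$ exactly when $\alpha z_C=z_C$. Add a point in each such cone which misses $A$, do the same for $B$, and extend to an automorphism of $T_2$. This induces the required automorphism of $S$. So $S$ is homogeneous, although the product of two incomparable idempotents is never a group element.
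\end{example}

\noindent{\bf Open Problem 1.} Is $S/\rho$ homogeneous for every homogeneous epigroup $S$? This holds whenever the group elements form a subsemigroup, and also in the last example.

\medskip
\noindent{\bf Open Problem 2.} Does every idempotent-free component of a homogeneous semigroup embed in a completely simple semigroup?

\end{document}
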